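# A Short Derivation of the Maximal Invariant Statistic for Adaptive Detection in Homogeneous plus Structured Interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** This note concerns adaptive detection of a multichannel signal in Gaussian disturbance of unknown covariance plus deterministic subspace interference. Ciuonzo, De Maio, and Orlando proved that a certain pair of matrices is a Maximal Invariant Statistic (MIS) for this problem. We obtain their theorem, in full generality, from one identity: after any block-triangular whitening, the two matrices are the Gram matrices of two row blocks of the data. Invariance then takes one line, and maximality takes one matrix product. The only other tools are the Cholesky factorization and the fact that a Gram matrix determines its factor up to a unitary matrix. The induced maximal invariant and a stochastic representation are recovered as consequences.

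## I. Introduction

### A. Motivation and Related Works

Many adaptive radar detection problems are instances of the Generalized Multivariate Analysis of Variance (GMANOVA), introduced by Potthoff and Roy [1] and developed for complex data by Kelly and Forsythe [2]. Restricting attention to invariant tests [3] is a standard way to obtain a Constant False Alarm Rate (CFAR) in such problems. The invariant tests are exactly the functions of a MIS, so finding this statistic is the first step of the design.

Maximal invariants for point-like targets and for vector subspace signals were obtained in [4] and [5]. De Maio and Orlando [6] added subspace interference for a single primary vector. Ciuonzo, De Maio, and Orlando [7] treated the matrix-valued model, which they call I-GMANOVA. Their main result, [7, Prop. 1], is the subject of this note.

The proof in [7, App. B] runs to some thirty numbered equations. It checks invariance by following each block of the data through the group action. For maximality, it builds the lower corner of the required transformation as a product of a triangular, a unitary, and an inverse triangular factor. It then introduces a second pair of factorizations and solves two matrix equations for the remaining blocks.

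The problem also has a history in statistics. The real-valued canonical form is due to Gleser and Olkin [8], and its reduction by invariance, with the same two matrices up to a one-to-one mapping, goes back to [8] and to Kariya [9]. Moving the sample covariance to the identity and then using the remaining rotations is a textbook technique (see, e.g., [10]). We borrow that idea, as well as the three-factor product of [6], [7]. The full texts of [8], [9] were not available to us, so our comparisons are with [7] and with the textbook technique.

### B. Summary of the Contributions and Paper Organization

The results below are known, and the contribution lies in the proof:

- We evaluate the statistic for an *arbitrary* block-triangular factor of the sample covariance. This one calculation serves for both invariance and maximality, and makes it unnecessary to determine the subgroup that fixes the identity matrix.
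- We factor the *whole* sample covariance, including the interference block on which the statistic does not depend. The required transformation is then written down at once, with no equations to solve.
- We use no matrix square roots, eigendecompositions, or rank assumptions on the primary data in deriving the MIS.

Sec. II recalls the model, and Sec. III states the theorem and compares the proofs. Secs. IV and V collect consequences, and Sec. VI concludes. Appendix A contains the entire proof of the theorem. Appendix B is needed only for Sec. IV.

*Notation.* Bold letters are vectors and matrices, $(\cdot)^\dagger$ is the conjugate transpose, and $\mathrm{diag}(\cdot)$ forms a block-diagonal matrix. A random matrix is *standard Gaussian* if its entries are independent proper complex normal variables with zero mean and unit variance. The Wishart law $\mathcal{CW}_p(n,\mathbf I_p)$ is that of $\mathbf Y\mathbf Y^\dagger$ for a $p\times n$ standard Gaussian $\mathbf Y$.

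## II. Problem Formulation

We work with the canonical form for which the theorem is stated in [7]. Let $t$ and $r$ be the dimensions of the interference and signal subspaces, and let $J\triangleq t+r\le N$. The $N$ coordinates are split into groups of sizes $t$, $r$, and $N-J$, and subscripts $1,2,3$ denote the corresponding blocks of a matrix. If $t=0$ or $J=N$, the empty blocks and all terms containing them are omitted.

The data matrix is $[\mathbf Z_c\ \ \mathbf Z_{c,\perp}]\in\mathbb C^{N\times K}$, where $\mathbf Z_c$ has $M$ columns and $K-M\ge N$. Its columns are independent proper complex normal vectors with a common unknown positive definite covariance $\mathbf R$, and

$$
\mathbb E\{\mathbf Z_c\}=\begin{bmatrix}\mathbf B_t\\ \mathbf B\\ \mathbf 0\end{bmatrix},\qquad \mathbb E\{\mathbf Z_{c,\perp}\}=\mathbf 0 .
$$

The interference $\mathbf B_t\in\mathbb C^{t\times M}$ and the signal $\mathbf B\in\mathbb C^{r\times M}$ are unknown. The hypotheses are

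$$
\mathcal H_0:\ \mathbf B=\mathbf 0,\qquad \mathcal H_1:\ \mathbf B\neq\mathbf 0. \tag{1}
$$

The pair $(\mathbf Z_c,\mathbf S_c)$, with $\mathbf S_c\triangleq\mathbf Z_{c,\perp}\mathbf Z_{c,\perp}^\dagger$, is sufficient, and $\mathbf S_c$ is positive definite with probability one. The sample space therefore consists of all pairs with $\mathbf Z_c\in\mathbb C^{N\times M}$ and $\mathbf S_c$ positive definite. Their blocks are written $\mathbf Z_i$ and $\mathbf S_{ij}$.

## III. Maximal Invariant Statistic

### A. Desired invariance properties

Let $\mathcal G$ be the group of nonsingular $N\times N$ matrices $\mathbf G$, and $\mathcal F$ the space of $N\times M$ matrices $\mathbf F$, of the forms

$$
\mathbf G=\begin{bmatrix}\mathbf G_{11}&\mathbf G_{12}&\mathbf G_{13}\\ \mathbf 0&\mathbf G_{22}&\mathbf G_{23}\\ \mathbf 0&\mathbf 0&\mathbf G_{33}\end{bmatrix},\qquad
\mathbf F=\begin{bmatrix}\mathbf F_1\\ \mathbf 0\\ \mathbf 0\end{bmatrix}.
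$$

The diagonal blocks of such a $\mathbf G$ are nonsingular, and $\mathbf G\mathbf F\in\mathcal F$. The group $\mathcal L$ of [7] consists of the maps

$$
(\mathbf Z_c,\mathbf S_c)\mapsto(\mathbf G\mathbf Z_c+\mathbf F,\ \mathbf G\mathbf S_c\mathbf G^\dagger),\qquad \mathbf G\in\mathcal G,\ \mathbf F\in\mathcal F. \tag{2}
$$

The parameter pair $(\mathbb E\{\mathbf Z_c\},\mathbf R)$ transforms by the same rule. In particular, the third block of the mean stays zero and $\mathbf B$ becomes $\mathbf G_{22}\mathbf B$, so problem (1) is preserved.

### B. Derivation of the MIS

A statistic is a MIS if it is unchanged by every map (2) (*invariance*) and if any two pairs at which it takes the same value are related by such a map (*maximality*). Set

$$
\mathbf Z_{2.3}\triangleq\mathbf Z_2-\mathbf S_{23}\mathbf S_{33}^{-1}\mathbf Z_3,\qquad
\mathbf S_{2.3}\triangleq\mathbf S_{22}-\mathbf S_{23}\mathbf S_{33}^{-1}\mathbf S_{32}.
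$$

**Proposition 1** ([7, Prop. 1]). *For $J<N$, the statistic*

$$
\mathbf T(\mathbf Z_c,\mathbf S_c)=(\mathbf T_a,\mathbf T_b)\triangleq\left(\mathbf Z_{2.3}^\dagger\mathbf S_{2.3}^{-1}\mathbf Z_{2.3},\ \ \mathbf Z_3^\dagger\mathbf S_{33}^{-1}\mathbf Z_3\right) \tag{3}
$$

*is a MIS under $\mathcal L$. For $J=N$, the same is true of $\mathbf T=\mathbf Z_2^\dagger\mathbf S_{22}^{-1}\mathbf Z_2$.*

*Proof:* Deferred to Appendix A. ∎

The proof rests on the identity

$$
\boxed{\ \mathbf T(\mathbf L\mathbf W+\mathbf F,\ \mathbf L\mathbf L^\dagger)=\left(\mathbf W_2^\dagger\mathbf W_2,\ \mathbf W_3^\dagger\mathbf W_3\right)\ } \tag{4}
$$

which holds for all $\mathbf L\in\mathcal G$, $\mathbf F\in\mathcal F$, and $\mathbf W\in\mathbb C^{N\times M}$. The group changes only $\mathbf L$ and $\mathbf F$, and neither appears on the right. Conversely, the right side determines $\mathbf W_2$ and $\mathbf W_3$ up to unitary factors. These can be absorbed into $\mathbf L$, while $\mathbf W_1$ can be absorbed into $\mathbf F$.

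The argument compares with earlier ones as follows.

- Relative to [7, App. B], it drops the separate invariance calculation, both pairs of explicit block factorizations, and the equations for the first block row of $\mathbf G$.
- The textbook route reduces the problem to the stabilizer of $\mathbf S_c=\mathbf I_N$, computes that stabilizer, finds a maximal invariant for it, and translates the answer into the form (3). Here the translation step alone gives invariance, so neither the reduction theorem nor the stabilizer is needed.
- Each of the three ingredients of Appendix A is itself a special case of the theorem, so every proof establishes them at least implicitly. Fact (i) is maximality at $\mathbf Z_c=\mathbf 0$. Fact (ii) is maximality at $\mathbf S_c=\mathbf I_N$ when $r=N$. Identity (4) is invariance at the pairs $(\mathbf W,\mathbf I_N)$.

## IV. Statistical Characterization of the MIS

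Proposition 1 holds at every pair, whatever the rank of its first component. It therefore applies to $(\mathbb E\{\mathbf Z_c\},\mathbf R)$. Since the third block of the mean vanishes, the induced maximal invariant is

$$
\mathbf T_{\mathrm p}=\mathbf B^\dagger\mathbf R_{2.3}^{-1}\mathbf B,\qquad \mathbf R_{2.3}\triangleq\mathbf R_{22}-\mathbf R_{23}\mathbf R_{33}^{-1}\mathbf R_{32}.
$$

The law of an invariant statistic is constant on parameter orbits, so it depends only on $\mathbf T_{\mathrm p}$. Under $\mathcal H_0$ we have $\mathbf T_{\mathrm p}=\mathbf 0$, and hence every invariant test is CFAR.

For completeness, we also record a form of the stochastic representation in [7, Sec. IV].

**Proposition 2.** *Let $\mathbf B_w\in\mathbb C^{r\times M}$ satisfy $\mathbf B_w^\dagger\mathbf B_w=\mathbf T_{\mathrm p}$. Take four independent matrices: standard Gaussian $\mathbf X_2\in\mathbb C^{r\times M}$ and $\mathbf X_3\in\mathbb C^{(N-J)\times M}$, and*

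$$
\boldsymbol\Sigma_2\sim\mathcal{CW}_r(K-M-N+J,\mathbf I_r),\qquad \boldsymbol\Sigma_3\sim\mathcal{CW}_{N-J}(K-M,\mathbf I_{N-J}).
$$

*Then the joint law of the components of the MIS is given by*

$$
\mathbf T_b=\mathbf X_3^\dagger\boldsymbol\Sigma_3^{-1}\mathbf X_3,\qquad
\mathbf T_a=\mathbf D^\dagger\boldsymbol\Sigma_2^{-1}\mathbf D,\qquad
\mathbf D\triangleq\mathbf B_w+\mathbf X_2(\mathbf I_M+\mathbf T_b)^{1/2},
$$

*where $\mathbf T_b$ is read as zero if $J=N$.*

*Proof:* Deferred to Appendix B. ∎

## V. MIS in Special Cases

By (4), the MIS can be computed by factoring $\mathbf S_c=\mathbf L\mathbf L^\dagger$ with $\mathbf L$ upper triangular, solving $\mathbf L\mathbf W=\mathbf Z_c$, and forming two Gram matrices.

### A. A single primary vector

For $M=1$, the whitened data form a vector $\mathbf w$, and the MIS is the pair of energies $(\|\mathbf w_2\|^2,\|\mathbf w_3\|^2)$. This is the statistic of [6]. It reduces to that of [5] when $t=0$, and to that of [4] when also $r=1$.

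### B. Standard GMANOVA and multidimensional signals

For $t=0$ there are no translations, and no row of $\mathbf W$ is discarded. If also $r=N$, the MIS is $\mathbf W^\dagger\mathbf W=\mathbf Z_c^\dagger\mathbf S_c^{-1}\mathbf Z_c$, and Appendix A becomes the classical argument for the full linear group.

## VI. Conclusions

We have derived the MIS of the I-GMANOVA problem from identity (4) and two elementary facts of linear algebra. Beyond the classical one-block argument, the general theorem requires only one block multiplication and the choice of a translation. The proof covers all dimensions and ranks, so it also gives the induced maximal invariant.

## Appendix A: Derivation of the Maximal Invariant Statistic

We use two standard facts [11] and include their proofs.

**(i)** *Every positive definite $\mathbf S\in\mathbb C^{N\times N}$ equals $\mathbf L\mathbf L^\dagger$ for some $\mathbf L\in\mathcal G$.*

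Apply Gram–Schmidt to the standard basis in the inner product $\mathbf y^\dagger\mathbf S^{-1}\mathbf x$. The resulting columns form a nonsingular upper triangular $\mathbf L$ with $\mathbf L^\dagger\mathbf S^{-1}\mathbf L=\mathbf I_N$, that is, $\mathbf S=\mathbf L\mathbf L^\dagger$.

**(ii)** *If $\mathbf P$ and $\mathbf Q$ have the same size and $\mathbf P^\dagger\mathbf P=\mathbf Q^\dagger\mathbf Q$, then $\mathbf Q=\mathbf U\mathbf P$ for some unitary $\mathbf U$.*

Since $\|\mathbf P\mathbf x\|=\|\mathbf Q\mathbf x\|$ for all $\mathbf x$, the rule $\mathbf P\mathbf x\mapsto\mathbf Q\mathbf x$ is a well-defined linear isometry of one range onto the other. Extend it by any isometry between the orthogonal complements, which have equal dimensions.

**Identity (4).** Let $(\mathbf Z_c,\mathbf S_c)=(\mathbf L\mathbf W+\mathbf F,\mathbf L\mathbf L^\dagger)$ with $\mathbf L\in\mathcal G$ and $\mathbf F\in\mathcal F$. Block multiplication gives

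$$
\begin{gathered}
\mathbf Z_2=\mathbf L_{22}\mathbf W_2+\mathbf L_{23}\mathbf W_3,\qquad \mathbf Z_3=\mathbf L_{33}\mathbf W_3,\\
\mathbf S_{22}=\mathbf L_{22}\mathbf L_{22}^\dagger+\mathbf L_{23}\mathbf L_{23}^\dagger,\qquad
\mathbf S_{23}=\mathbf L_{23}\mathbf L_{33}^\dagger,\qquad
\mathbf S_{33}=\mathbf L_{33}\mathbf L_{33}^\dagger .
\end{gathered}
$$

Hence $\mathbf S_{23}\mathbf S_{33}^{-1}=\mathbf L_{23}\mathbf L_{33}^{-1}$, so that $\mathbf Z_{2.3}=\mathbf L_{22}\mathbf W_2$ and $\mathbf S_{2.3}=\mathbf L_{22}\mathbf L_{22}^\dagger$. On substitution into (3), the factors $\mathbf L_{22}$ and $\mathbf L_{33}$ cancel, leaving (4).

**Invariance.** By (i), any pair can be written as $(\mathbf L\mathbf W,\mathbf L\mathbf L^\dagger)$ with $\mathbf L\in\mathcal G$. The map (2) sends it to $\big((\mathbf G\mathbf L)\mathbf W+\mathbf F,\ (\mathbf G\mathbf L)(\mathbf G\mathbf L)^\dagger\big)$, where $\mathbf T$ has the same value by (4).

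**Maximality.** Suppose that $\mathbf T$ agrees at two pairs, written as

$$
(\mathbf Z_c,\mathbf S_c)=(\mathbf L\mathbf W,\mathbf L\mathbf L^\dagger),\qquad(\bar{\mathbf Z}_c,\bar{\mathbf S}_c)=(\bar{\mathbf L}\bar{\mathbf W},\bar{\mathbf L}\bar{\mathbf L}^\dagger),\qquad \mathbf L,\bar{\mathbf L}\in\mathcal G.
$$

By (4) and (ii), $\bar{\mathbf W}_i=\mathbf U_i\mathbf W_i$ for $i=2,3$, with $\mathbf U_i$ unitary. Thus the unitary matrix $\mathbf U\triangleq\mathrm{diag}(\mathbf I_t,\mathbf U_2,\mathbf U_3)\in\mathcal G$ satisfies $\bar{\mathbf W}-\mathbf U\mathbf W\in\mathcal F$. Put

$$
\mathbf G\triangleq\bar{\mathbf L}\mathbf U\mathbf L^{-1}\in\mathcal G,\qquad
\mathbf F\triangleq\bar{\mathbf L}(\bar{\mathbf W}-\mathbf U\mathbf W)\in\mathcal F .
$$

Then $\mathbf G\mathbf Z_c+\mathbf F=\bar{\mathbf L}\bar{\mathbf W}=\bar{\mathbf Z}_c$ and $\mathbf G\mathbf S_c\mathbf G^\dagger=\bar{\mathbf L}\mathbf U\mathbf U^\dagger\bar{\mathbf L}^\dagger=\bar{\mathbf S}_c$.

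For $J=N$, the same lines apply with the third block deleted, so that $\mathbf Z_{2.3}=\mathbf Z_2$ and $\mathbf S_{2.3}=\mathbf S_{22}$. ∎

## Appendix B: Derivation of the Stochastic Representation

We use the customary conditioning on the third block [2], [7]. The law of $\mathbf T$ depends only on $\mathbf T_{\mathrm p}$, so we may take $\mathbf R=\mathbf I_N$ and $\mathbf B=\mathbf B_w$. Let $\mathbf Y_i$ be the row blocks of $\mathbf Z_{c,\perp}$, so that $\mathbf S_{ij}=\mathbf Y_i\mathbf Y_j^\dagger$. Then $\mathbf X_3\triangleq\mathbf Z_3$ and $\boldsymbol\Sigma_3\triangleq\mathbf S_{33}$ are independent and have the stated laws.

Condition on $(\mathbf Z_3,\mathbf Y_3)$. The matrix $\mathbf N_2\triangleq[\mathbf Z_2-\mathbf B_w\ \ \mathbf Y_2]$ remains standard Gaussian. Let the $K-M-N+J$ columns of $\mathbf V$ be an orthonormal basis of the null space of $\mathbf Y_3$, so that $\mathbf V\mathbf V^\dagger=\mathbf I_{K-M}-\mathbf Y_3^\dagger\mathbf S_{33}^{-1}\mathbf Y_3$. Define

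$$
\mathbf Q_1\triangleq\begin{bmatrix}\mathbf I_M\\-\mathbf Y_3^\dagger\mathbf S_{33}^{-1}\mathbf Z_3\end{bmatrix}(\mathbf I_M+\mathbf T_b)^{-1/2},\qquad
\mathbf Q_2\triangleq\begin{bmatrix}\mathbf 0\\ \mathbf V\end{bmatrix}.
$$

Since $\mathbf Y_3\mathbf Y_3^\dagger=\mathbf S_{33}$ and $\mathbf Y_3\mathbf V=\mathbf 0$, the columns of $[\mathbf Q_1\ \ \mathbf Q_2]$ are orthonormal. Hence $\mathbf N_2\mathbf Q_1$ and $\mathbf N_2\mathbf Q_2$ are conditionally independent and standard Gaussian. It follows that

$$
\mathbf X_2\triangleq\mathbf N_2\mathbf Q_1=(\mathbf Z_{2.3}-\mathbf B_w)(\mathbf I_M+\mathbf T_b)^{-1/2},\qquad
\boldsymbol\Sigma_2\triangleq(\mathbf N_2\mathbf Q_2)(\mathbf N_2\mathbf Q_2)^\dagger=\mathbf S_{2.3}
$$

conditionally have the stated joint law. That law does not involve $(\mathbf Z_3,\mathbf Y_3)$, so the four matrices are independent. Substitution into (3) completes the proof. ∎

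## References

[1] R. F. Potthoff and S. N. Roy, "A generalized multivariate analysis of variance model useful especially for growth curve problems," *Biometrika*, vol. 51, pp. 313–326, 1964.

[2] E. J. Kelly and K. M. Forsythe, "Adaptive detection and parameter estimation for multidimensional signal models," MIT Lincoln Laboratory, Tech. Rep. 848, 1989.

[3] E. L. Lehmann and J. P. Romano, *Testing Statistical Hypotheses*, 3rd ed. Springer, 2005.

[4] S. Bose and A. O. Steinhardt, "A maximal invariant framework for adaptive detection with structured and unstructured covariance matrices," *IEEE Trans. Signal Process.*, vol. 43, no. 9, 1995.

[5] R. S. Raghavan, N. Pulsone, and D. J. McLaughlin, "Performance of the GLRT for adaptive vector subspace detection," *IEEE Trans. Aerosp. Electron. Syst.*, vol. 32, no. 4, 1996.

[6] A. De Maio and D. Orlando, "Adaptive radar detection of a subspace signal embedded in subspace structured plus Gaussian interference via invariance," arXiv:1508.03216, 2015.

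[7] D. Ciuonzo, A. De Maio, and D. Orlando, "A unifying framework for adaptive radar detection in homogeneous plus structured interference, Part I: On the maximal invariant statistic," arXiv:1507.05263, 2015.

[8] L. J. Gleser and I. Olkin, "Linear models in multivariate analysis," in *Essays in Probability and Statistics*. Univ. of North Carolina Press, 1970, pp. 267–292.

[9] T. Kariya, "The general MANOVA problem," *Ann. Statist.*, vol. 6, no. 1, pp. 200–214, 1978.

[10] M. L. Eaton, *Multivariate Statistics: A Vector Space Approach*, IMS Lecture Notes–Monograph Series, vol. 53, 2007.

[11] R. A. Horn and C. R. Johnson, *Matrix Analysis*, 2nd ed. Cambridge Univ. Press, 2012.
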